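# Lévy transport from unitary dynamics in a long-range quantum spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite-temperature spin transport in the XY chain with couplings $r^{-\alpha}$ is believed to follow Lévy flights. This picture rests on a phenomenological master equation with a fitted rate. We derive its generator from the isolated Hamiltonian, without noise and without assuming chaos. For $3/4<\alpha<3/2$ we prove that a spin profile of width $\ell$ relaxes through the fractional Laplacian of order $2\alpha-1$, up to times that diverge with $\ell$. The rate is the time integral of the squared free induction decay, and it obeys an explicit positive lower bound. For $1<\alpha<3/2$ we also prove superdiffusion at arbitrarily late times: the highest finite moments of the spin correlation function spread with at least the Lévy exponent $1/(2\alpha-1)$. The self-similar form of the center of the profile is not proved.

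---

Hydrodynamic equations for isolated quantum magnets are usually postulated and then tested against data. For the long-range XY chain, Schuckert, Lovas and Knap [1] proposed a classical master equation with jump rates $\lambda/r^{2\alpha}$. They supported it with two approximate simulation methods and obtained $\lambda$ from fits. Correlation tails $r^{-2\alpha}$ had been seen in tensor-network simulations [2], and Lévy scaling was later observed with trapped ions [3]. Controlled derivations have relied on dephasing or on couplings that are random in time [4,5]. For Hamiltonian dynamics, the rigorous results known to us are upper bounds on operator spreading [6–8], on macroscopic transport [9], and on equal-time current correlations [10]. They neither show that spin moves at the proposed rate nor determine that rate.

In this work, we compute the long-distance spin transport of the closed chain to all orders in the interaction. We show that the current between distant regions factorizes into two autocorrelation functions of their collective transverse spins. This yields the jump kernel of Ref. [1] and replaces its free parameter by an exact formula. Because the formula contains a square, a sum rule bounds the rate from below. This in turn gives a lower bound on spreading that holds as $t\to\infty$.

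**Model.–** On a finite interval $\Omega\subset\mathbb Z$ we consider the spin-$\frac12$ Hamiltonian of Ref. [1],

$$
H=-\frac12\sum_{i\neq j}J_{ij}\left(S_i^xS_j^x+S_i^yS_j^y\right),\qquad J_{ij}=\frac{J}{\mathcal N|i-j|^\alpha}. \tag{1}
$$

Here $J>0$, and $\mathcal N^2=2\zeta(2\alpha)$ is the normalization of the infinite chain. Throughout, $3/4<\alpha<3/2$ and $z=2\alpha-1$. This range includes the values $\alpha=0.9$ and $1.1$ realized in Ref. [3].

Brackets denote the normalized trace. The spin propagator and the free induction decay are

$$
P(j,t)=4\langle S_j^z(t)S_0^z\rangle,\qquad 
g(t)=\lim_{b\to\infty}\frac2b\sum_{i,j=1}^b\langle S_i^-S_j^+(t)\rangle . \tag{2}
$$

The limit $\Omega\uparrow\mathbb Z$ is always taken first. We show in the Supplementary Material that both limits exist and that $g$ is real. Physically, $g$ describes the decay of a weak, uniform transverse polarization.

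**Effective stochastic description.–** We measure the relaxation of a real profile $f_j$ by

$$
\mathcal E_f(t)=\sum_{i,j}f_if_j\,[\delta_{ij}-P(i-j,t)]
=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,|\hat f(q)|^2\,[1-S(q,t)], \tag{3}
$$

where $S(q,t)$ is the Fourier transform of $P$. For a profile of width $\ell$ and $\lambda t\ll\ell^z$, the master equation of Ref. [1] predicts $\mathcal E_f\simeq\lambda t\,\mathcal D_f$, with

$$
\mathcal D_f=\frac12\sum_{i\ne j}\frac{(f_i-f_j)^2}{|i-j|^{2\alpha}}
\simeq c_\alpha\int\frac{dq}{2\pi}\,|q|^{z}|\hat f(q)|^2 \tag{4}
$$

and $c_\alpha=-2\Gamma(1-2\alpha)\sin\pi\alpha$. This is the quadratic form of the fractional Laplacian. The generalized diffusion constant is $D_\alpha=c_\alpha\lambda$.

**Lévy generator from the quantum dynamics.–** Define

$$
\Lambda(t)=\frac{J^2}{2\mathcal N^2}\int_0^t ds\,(t-s)\,g(s)^2 . \tag{5}
$$

**Theorem 1.** *There is $\gamma=\gamma(\alpha)>0$ with the following property. Let $F\neq0$ be a real Lipschitz function supported in $[-1,1]$, and let $f_j=F(j/\ell)$. Then, as $\ell\to\infty$,*

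$$
\mathcal E_f(t)=\Lambda(t)\,\mathcal D_f\,\left[1+O(\ell^{-\gamma})\right]. \tag{6}
$$

*The estimate is uniform for $0<Jt\le\ell^\gamma$ if $\alpha>1$, and for $0<Jt\le\gamma\sqrt{\ln\ell}$ if $\alpha\le1$.*

Applying Eq. (6) to two profiles $f,f'$ with disjoint supports, and to their sum, gives the spin exchanged between them:

$$
\sum_{i,j}f_if'_jP(i-j,t)=\Lambda(t)\Big[\sum_{i,j}\frac{f_if'_j}{|i-j|^{2\alpha}}+O(\ell^{2-2\alpha-\gamma})\Big]. \tag{7}
$$

After smoothing over the scale $\ell$, the propagator therefore has the tail $\Lambda(t)/|j|^{2\alpha}$. At short times $\Lambda\simeq(Jt/2\mathcal N)^2$, which is the second-order result of Ref. [1]. Equation (5) continues it to all times.

The mechanism is as follows. For $\alpha<3/2$, the time derivative of $\sum_jf_jS_j^z$ is dominated by bonds of length of order $\ell$. Their strength varies slowly, so they couple to the total transverse spins of large blocks. Within the stated time window, an evolved block spin stays almost entirely inside its block. Each end of a bond then contributes one factor $g(t)$.

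**Generalized diffusion constant.–** The late-time growth of $\Lambda$ fixes the jump rate.

**Theorem 2.** *The limit $\lambda=\lim_{t\to\infty}\Lambda(t)/t$ exists in $(0,\infty]$, and*

$$
\lambda=\frac{J^2}{2\mathcal N^2}\int_0^\infty dt\,g(t)^2\;\ge\;\frac{3\pi}{5\sqrt5}\,\frac{J}{\mathcal N^2}. \tag{8}
$$

By Theorem 1, $\mathcal E_f/(t\mathcal D_f)\to\lambda$ whenever $t$ and $\ell$ diverge together within the time window. Any master equation that reproduces the long-distance transport of the chain must therefore have this rate.

Equation (8) has the form of the golden-rule overlap of two line shapes, familiar from resonant energy transfer and nuclear spin diffusion [11,12]. Here it is exact, and the relevant line is that of the total transverse spin. A Gaussian line with the correct second moment would give $\lambda=0.886\,J/\mathcal N^2$, about 5% above the bound $0.843\,J/\mathcal N^2$.

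For $\alpha=1$ the bound reads

$$
\lambda\ge0.256\,J,\qquad D_1\ge\frac{9J}{5\sqrt5}. \tag{9}
$$

The two methods of Ref. [1] gave $\lambda\approx0.25$ and $\lambda\approx0.15$. The first lies close to the bound and the second well below it. Both are finite-time fits to the whole profile, so they need not equal the asymptotic rate.

**Superdiffusion at late times.–** For $0<p<2$ we define the fractional moments

$$
M_p(t)=a_p\int_{\mathbb R}dq\,\frac{1-S(q,t)}{|q|^{1+p}},\qquad 
a_p^{-1}=\int_{\mathbb R}dq\,\frac{1-\cos q}{|q|^{1+p}}. \tag{10}
$$

The integrand is nonnegative, and $M_p=\sum_j|j|^pP(j,t)$ whenever this sum converges absolutely. The length $M_p^{1/p}$ grows as $t^{1/2}$ for diffusion. For Lévy flights it grows as $t^{1/z}$ if $p<z$ and is infinite otherwise.

**Theorem 3.** *For every $t>0$, $M_p(t)$ is finite if and only if $p<z$. If $1<\alpha<3/2$ and $p<z$, there is $c>0$ such that*

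$$
M_p(t)\ge c\,(Jt)^{1-(z-p)/\gamma}\qquad\text{for all } Jt\ge1 . \tag{11}
$$

*Consequently,*

$$
\liminf_{p\uparrow z}\ \liminf_{t\to\infty}\ \frac{\ln M_p(t)^{1/p}}{\ln t}\ \ge\ \frac1{2\alpha-1}\ >\ \frac12 . \tag{12}
$$

No time window appears in this statement. The isolated chain spreads faster than diffusively at arbitrarily late times, as measured by moments of order close to $z$. These moments are controlled by the tails of the profile.

**Conclusions.–** We have derived the Lévy jump kernel of the long-range XY chain from its unitary dynamics, expressed the transport coefficient through the free induction decay, and proved superdiffusion in the sense of Eq. (12). Equation (8) can be tested by comparing a transport measurement with a relaxation experiment that needs only global pulses.

Three questions remain open.

1. The window of Theorem 1 ends well before the relaxation time $\ell^z$. We have not proved the stable scaling function at the center of the profile, or the decay of $P(0,t)$.
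2. We have not proved that $\lambda$ is finite. This is equivalent to square integrability of $g$.
3. The exponents $1/2<\alpha\le3/4$ and $\alpha=3/2$ are not covered. The restriction $\alpha>3/4$ comes only from the locality estimates below.

---

# SUPPLEMENTARY MATERIAL

## Norms and conventions

We set $J=1$, so that $J_{ij}\le|i-j|^{-\alpha}$ and $\sum_jJ_{ij}^2\le1$. The constants $C,c>0$ may depend on $\alpha$, $F$, the moment order $p$ and fixed auxiliary exponents. They never depend on $\Omega$, $b$, $\ell$ or $t$.

Write $(A|B)=\langle A^\dagger B\rangle$ and $\|A\|_p=\langle|A|^p\rangle^{1/p}$. These norms obey Hölder's inequality and are invariant under time evolution.

For a set of sites $X$, let $E_X$ be the average over conjugation by all Pauli strings on $X$. It contracts every $p$-norm. It is also the orthogonal projection onto the strings that act trivially on $X$.

We use the Bonami inequality [13]: a real multilinear polynomial of degree $d$ in independent uniform signs satisfies $\|\cdot\|_p\le(p-1)^{d/2}\|\cdot\|_2$ for $p\ge2$. It implies

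$$
\|A\|_4\le C\|A\|_2\quad\text{for linear combinations of one- and two-site Pauli strings.} \tag{S1}
$$

To see this, separate real and imaginary coefficients and the finitely many Pauli types. For a two-site type, the sum $\sum_{i\ne j}K_{ij}\sigma_i^a\sigma_j^{a'}$ is four times the average, over uniformly random sets $U$, of the same sum restricted to $i\in U$, $j\notin U$. Each restricted sum is a quadratic form in commuting independent signs.

## Locality of collective spins

For an interval $B\subset\Omega$ of $b$ sites, define

$$
m_B=\sqrt{2/b}\,\sum_{j\in B}S_j^+ .
$$

Then $\|m_B(t)\|_2=1$ and $\|m_B(t)\|_4\le C$ at all times.

**Lemma 1.** *There is $\eta\in(0,1]$ such that*

$$
\|m_B(t)-E_{\Omega\setminus B}\,m_B(t)\|_2\le\varepsilon(b,t):=C\,b^{-\eta}\,\Theta(t), \tag{S2}
$$

*where $\Theta(t)=e^{Ct^2}$ for $\alpha\le1$ and $\Theta(t)=1+|t|$ for $\alpha>1$.*

This is a light cone in the Frobenius norm. The threshold $\alpha>3/4$, and the strategy of following single-site Pauli weights, appear in the work of Shou et al. [8]. For $\alpha>1$ we use a simplified form of the argument of Chen and Lucas [7]. We claim no new light cone. We give full proofs because we need the statement for the extensive operator $m_B$.

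**All $\alpha>3/4$.–** Let $O=m_B(t)$ and $I_k=\|(1-E_k)O\|_2^2\le1$. The function $\psi(u)=u\sqrt{\ln(e/u)}$ is increasing on $[0,1]$.

*Step 1: commutator with a collective field.* Let $h=\sum_jv_j\sigma_j^a$, with real $v_j$ and fixed $a$. We claim that

$$
\|[h,O]\|_2^2\le C\,\Big(\sum_jv_j^2\Big)^{1/2}\sum_j|v_j|\,\psi(I_j). \tag{S3}
$$

In the common eigenbasis $|\xi\rangle$ of the $\sigma_j^a$, the weights $2^{-|\Omega|}|\langle\xi|O|\xi'\rangle|^2$ define a probability measure on pairs $(\xi,\xi')$. The left side of (S3) equals $\mathbb E\,[h(\xi)-h(\xi')]^2$.

The event $G_j=\{\xi_j\ne\xi_j'\}$ has probability $\frac14\|[\sigma_j^a,O]\|_2^2\le I_j$. Bound one factor $|h(\xi)-h(\xi')|$ by $2\sum_j|v_j|1_{G_j}$, and the other by $|h(\xi)|+|h(\xi')|$. This gives

$$
\|[h,O]\|_2^2\le2\sum_j|v_j|\;\mathbb E\big[1_{G_j}\big(|h(\xi)|+|h(\xi')|\big)\big].
$$

For $p\ge1$ we have $\mathbb E|h(\xi)|^p=\langle|h|^pOO^\dagger\rangle\le\|h\|_{2p}^p\|O\|_4^2$, and likewise for $\xi'$. By the Hölder and Bonami inequalities, the expectation in the last display is at most $C\sqrt p\,I_j^{1-1/p}(\sum v^2)^{1/2}$. The choice $p=\ln(e/I_j)$ proves (S3).

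*Step 2: equation of motion.* Let $h_k^a=\sum_{j\in\Omega\setminus k}J_{kj}\sigma_j^a$. Split this field into shells $2^n\le|j-k|<2^{n+1}$. By (S3), the squared commutator norm of each shell is at most $C\sum_j|j-k|^{1/2-2\alpha}\psi(I_j)$, with $j$ in the shell.

Fix $\beta$ with $1<\beta<\min(2,2\alpha-\frac12)$, which is possible because $\alpha>3/4$. Cauchy–Schwarz over the shells, with geometric weights, gives

$$
\|[h_k^a,O]\|_2^2\le C\sum_j(1+|j-k|)^{-\beta}\,\psi(I_j). \tag{S4}
$$

Since commutation with $H$ is self-adjoint,

$$
\dot I_k=2\,\mathrm{Re}\,\big((1-E_k)O\,\big|\,i[H,E_kO]\big).
$$

Only the bonds at $k$ contribute. They sum to $-\frac14\sum_{a=x,y}\sigma_k^ah_k^a$, and $[\sigma_k^ah_k^a,E_kO]=\sigma_k^aE_k[h_k^a,O]$. Hence $|\dot I_k|\le I_k+\sum_a\|[h_k^a,O]\|_2^2$, and

$$
|\dot I_k|\le C\sum_j(1+|j-k|)^{-\beta}\,\psi(I_j). \tag{S5}
$$

*Step 3: integration.* Put $\phi_k=b^{-1}\sum_{i\in B}(1+|k-i|)^{-\beta}\le1$. Then $I_k(0)\le\phi_k$. Since $\beta>1$, we also have $\sum_j(1+|j-k|)^{-\beta}\phi_j\le C\phi_k$.

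For any $\theta\in(0,1]$, monotonicity of $\psi$ gives $\psi(u)\le(u+\theta)\sqrt{\ln(e/\theta)}$. Applying Grönwall's inequality to $\max_k(I_k+\theta)/(\phi_k+\theta)$ yields

$$
I_k(t)\le(\phi_k+\theta)\exp\!\big(C|t|\sqrt{\ln(e/\theta)}\,\big).
$$

For a given $k$ choose $\theta=\phi_k$. Using $C|t|\sqrt x\le\epsilon x+C^2t^2/4\epsilon$, we obtain for every small $\epsilon>0$

$$
I_k(t)\le Ce^{Ct^2}\phi_k^{1-\epsilon}. \tag{S6}
$$

At distance $r\ge1$ from $B$ we have $\phi_k\le C\min(r^{1-\beta}/b,\;r^{-\beta})$. Choose $\epsilon$ so that $\beta(1-\epsilon)^2>1$. The square of the left side of (S2) is then at most

$$
\sum_{k\notin B}I_k\le Ce^{Ct^2}\,b^{1-\beta(1-\epsilon)} .
$$

This proves the lemma for $\alpha\le1$.

**Polynomial growth for $\alpha>1$.–** Let $O$ be initially supported on sites $\le0$, with $\|O\|_2\le1$ and $\|O\|_4\le C$. Put $e_r=\|(1-E_{>r})O(t)\|_2^2$. It is nonincreasing in $r$ and vanishes at $t=0$ for $r\ge0$. As in Step 2,

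$$
\dot e_r=2\,\mathrm{Re}\,\big((1-E_{>r})O\,\big|\,i[V,E_{>r}O]\big),
$$

where $V$ contains the bonds $i\le r<j$. Write $V=V'+V''$, where $V'$ contains the bonds of length at most $R$.

By (S1), $\|V''\|_4\le C(\sum_{n>R}n^{1-2\alpha})^{1/2}\le CR^{1-\alpha}$. Hölder's inequality bounds the contribution of $V''$ by $CR^{1-\alpha}$.

The part $V'$ is supported in $(r-R,r+R]$ and has $\|V'\|_\infty\le CR^{2-\alpha}$. It commutes with $E_{>r-R}O$, and $[V',E_{>r}O]$ is supported on sites $\le r+R$. Its contribution is therefore at most $CR^{2-\alpha}\sqrt{(e_{r-R}-e_r)(e_r-e_{r+R})}$. Thus

$$
|\dot e_r|\le CR^{2-\alpha}(e_{r-R}-e_{r+R})+CR^{1-\alpha}.
$$

Average over $r=1,\dots,w$. The differences telescope to at most $2R$. With $R=\lceil\sqrt w\,\rceil$ we find

$$
e_w(t)\le C|t|\big(R^{3-\alpha}/w+R^{1-\alpha}\big)\le C|t|\,w^{(1-\alpha)/2}.
$$

For $b\ge4$, remove $w=\lfloor\sqrt b/2\rfloor$ sites from each end of $m_B$. This changes it by $\sqrt{2w/b}$ in the 2-norm. Apply the last bound and its mirror image to the remaining operator. This gives (S2) with $\eta=(\alpha-1)/8$. The case $b<4$ is trivial. ∎

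## Thermodynamic limit and free induction decay

**Infinite chain.–** Let $i\in\Omega\subset\Omega'$, and let $O=m_{\{i\}}(s)$ be evolved with $H_\Omega$. Then

$$
[H_{\Omega'}-H_\Omega,O]=-\tfrac14\sum_{k\in\Omega'\setminus\Omega}\ \sum_{a=x,y}\sigma_k^a\,[h_k^a,O],
$$

and the terms are mutually orthogonal. The bound (S4) also holds for $k\notin\Omega$. Combine it with (S6) and $\psi(u)\le Cu^{1-\epsilon}$. The squared norm of the commutator is then at most

$$
Ce^{Cs^2}\sum_{k\notin\Omega}(1+|k-i|)^{-\beta(1-\epsilon)^2},
$$

which vanishes as $\Omega\uparrow\mathbb Z$.

By Duhamel's formula, $S_i^+(t)$ converges in the 2-norm, locally uniformly in $t$. So do $S_i^-(t)$ and $S_i^z(t)=\frac12[S_i^+(t),S_i^-(t)]$. The limits do not depend on the sequence of intervals. The limiting correlations are therefore invariant under translations and reflections.

**Existence of $g$.–** Let $g_b(t)=\lim_\Omega(m_B|m_B(t))$. It is real because a rotation by $\pi$ about the $x$ axis preserves $H$ and exchanges $S^\pm$.

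If $B'$ is disjoint from $B$, then $m_{B'}$ is orthogonal to all operators supported in $B$. Lemma 1 gives $|(m_{B'}|m_B(t))|\le\varepsilon(b,t)$. Dividing a block into $n$ equal parts yields

$$
|g_{nb}(t)-g_b(t)|\le n\,\varepsilon(b,t).
$$

Taking $n=2$ shows that $g_{2^kb}$ converges as $k\to\infty$. Taking $n=b$ with parts of size $2^k$ shows that the limit $g$ does not depend on $b$. Summing the geometric series,

$$
|g_b(t)-g(t)|\le C\varepsilon(b,t). \tag{S7}
$$

**Sum rule.–** The commutator $[H,S_i^+]=\sum_jJ_{ij}S_i^zS_j^+$ consists of terms that are orthogonal for different ordered pairs $(i,j)$. Hence $\|[H,m_B]\|_2^2\le\frac14$ and $g_b(t)\ge1-t^2/8$.

The limit $g$ is continuous and positive definite, and it obeys the same inequality. Bochner's theorem and Fatou's lemma give a probability measure $\rho$ with

$$
g(t)=\int e^{i\omega t}\rho(d\omega),\qquad\int\omega^2\rho(d\omega)\le\tfrac14 . \tag{S8}
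$$

Since $g\ge\frac12$ on $[0,2]$, we also have

$$
\Lambda(t)\ge c\,\min(t,t^2). \tag{S9}
$$

## Factorization of the current

**Currents between blocks.–** Let $B_1,\dots,B_N$ be disjoint intervals of $b$ sites each, with collective spins $m_u$.

**Lemma 2.** *For $Y=\sum_{u\ne u'}K_{uu'}\,m_um_{u'}^\dagger$,*

$$
\limsup_{\Omega\uparrow\mathbb Z}\ \big|(Y|Y(t))-g(t)^2\|Y\|_2^2\big|\le CN\,\varepsilon(b,t)\,\|Y\|_2^2 . \tag{S10}
$$

*Proof.* The operators $m_um_{u'}^\dagger$ with $u\neq u'$ are orthonormal, so $\|Y\|_2^2=\sum|K_{uu'}|^2$.

Put $\tilde m_u=E_{\Omega\setminus B_u}m_u(t)$. This operator is traceless, is supported in $B_u$, and has $\|\tilde m_u\|_4\le C$. It raises the total $S^z$ by one, because both the dynamics and $E_X$ commute with global rotations about the $z$ axis.

Replace the two evolved factors one at a time. Hölder's inequality with exponents $(4,2,4)$, Lemma 1 and (S1) give

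$$
\big|\big(Y\,\big|\,m_u(t)m_{u'}^\dagger(t)-\tilde m_u\tilde m_{u'}^\dagger\big)\big|\le C\varepsilon(b,t)\,\|Y\|_2 .
$$

The overlap $(m_vm_{v'}^\dagger|\tilde m_u\tilde m_{u'}^\dagger)$ is a product of traces over separate blocks. By tracelessness it vanishes unless $\{v,v'\}=\{u,u'\}$. It also vanishes for $(v,v')=(u',u)$, since $\langle m_u\tilde m_u\rangle=0$ by charge conservation. For $(v,v')=(u,u')$ it equals

$$
(m_u|m_u(t))\,\overline{(m_{u'}|m_{u'}(t))}\ \longrightarrow\ g_b(t)^2 .
$$

Sum over $u,u'$, using $\sum|K_{uu'}|\le N\|Y\|_2$, and apply (S7). ∎

**Proof of Theorem 1.–** Let $A=\sum_jf_jS_j^z$. Its time derivative is

$$
\dot A=\frac{i}{2\mathcal N}\sum_{j\ne k}\mathcal K_{jk}\,S_j^+S_k^-,\qquad \mathcal K_{jk}=\frac{f_j-f_k}{|j-k|^\alpha}.
$$

Orthogonality of the terms gives $\|\dot A\|_2^2\to\mathcal D_f/8\mathcal N^2$ as $\Omega\uparrow\mathbb Z$. By stationarity,

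$$
\mathcal E_f(t)=\lim_\Omega\,2\|A(t)-A\|_2^2=\lim_\Omega\,4\int_0^tds\,(t-s)\,(\dot A|\dot A(s)). \tag{S11}
$$

The kernel vanishes unless $|j|\le\ell$ or $|k|\le\ell$, and it obeys

$$
|\mathcal K_{jk}|\le C\min\big(\ell^{-1}|j-k|^{1-\alpha},\ |j-k|^{-\alpha}\big).
$$

Hence $\mathcal D_f\le C\ell^{2-2\alpha}$. The pairs with $|j|\le\ell$ and $2\ell\le k\le3\ell$ give $\mathcal D_f\ge c\,\ell^{2-2\alpha}$ for large $\ell$.

Choose an integer $n$ with $4\le n\le\ell/2$, and put $b=\lfloor\ell/n\rfloor$. Take the blocks $B_u=[ub,ub+b)$ with $|u|\le n^2$. They cover $[-n\ell/2,n\ell/2]$, and their number is $N\le3n^2$.

Define $Y$ by replacing $\mathcal K$ in $\dot A$ with its average on each $B_u\times B_{u'}$ with $|u-u'|\ge2$, and with zero elsewhere. This is an orthogonal projection, so $\|Y\|_2\le\|\dot A\|_2$. There are three contributions to $\|\dot A-Y\|_2^2$.

1. Pairs in equal or neighboring blocks have $|j-k|\le2b$. They contribute at most $C\ell^{-1}b^{3-2\alpha}\le C\ell^{2-2\alpha}n^{2\alpha-3}$.
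2. Contributing pairs with one site outside all blocks have $|j-k|\ge n\ell/4$. They give at most $C\ell^{2-2\alpha}n^{1-2\alpha}$.
3. On each remaining pair of blocks, $\mathcal K$ varies by at most $C(b/\ell)|j-k|^{-\alpha}$. These pairs contribute at most $C(b/\ell)^2\,\ell\,b^{1-2\alpha}\le C\ell^{2-2\alpha}n^{2\alpha-3}$.

Thus $\|\dot A-Y\|_2\le Cn^{-\kappa}\mathcal D_f^{1/2}$, with $\kappa=\frac12\min(3-2\alpha,\,2\alpha-1)$. Time evolution preserves this distance. Lemma 2 then gives

$$
\limsup_\Omega\Big|(\dot A|\dot A(s))-\frac{g(s)^2\,\mathcal D_f}{8\mathcal N^2}\Big|
\le C\mathcal D_f\left[n^{-\kappa}+n^{2+\eta}\ell^{-\eta}\,\Theta(s)\right].
$$

Choose $n=\lceil\ell^{\eta/4}\rceil$. The bracket is at most $C\ell^{-\nu}\Theta(s)$, with $\nu=\kappa\eta/4$. Inserting this into (S11) and using (S9),

$$
\left|\frac{\mathcal E_f(t)}{\Lambda(t)\,\mathcal D_f}-1\right|\le C\,(1+t)\,\Theta(t)\,\ell^{-\nu}.
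$$

For $\alpha>1$, take $\gamma=\nu/3$. For $\alpha\le1$ and $t\le\gamma\sqrt{\ln\ell}$, the right side is at most $C\ell^{-\nu+C\gamma^2}$, where the constant in the exponent depends only on $\alpha$. This is $O(\ell^{-\gamma})$ for small enough $\gamma$. ∎

## Lower bound on the generalized diffusion constant

We prove Theorem 2. By monotone convergence, $\Lambda(t)/t$ increases to $(2\mathcal N^2)^{-1}\int_0^\infty g^2dt$. If this integral diverges, there is nothing more to show. Otherwise $\rho$ has a square-integrable density, and Plancherel's theorem gives $\int_0^\infty g^2dt=\pi\int\rho(\omega)^2d\omega$.

The remaining step is the extremal inequality of Hodges and Lehmann [14], whose proof we recall. Let $\chi(\omega)=\max(\frac54-\omega^2,0)$. The sum rule (S8) gives $\int\chi\rho\,d\omega\ge1$, while $\int\chi^2d\omega=5\sqrt5/6$. By Cauchy–Schwarz,

$$
\int\rho(\omega)^2d\omega\ge\frac{6}{5\sqrt5}.
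$$

This is Eq. (8). Equation (9) follows from $\mathcal N^2=\pi^2/3$ and $c_1=\pi$. ∎

## Growth of fractional moments

We prove Theorem 3. Bessel's inequality gives $\sum_jP(j,t)^2\le1$, so $S(q,t)$ is defined for almost every $q$. It is real and even.

Equation (S11) holds for every finitely supported $f$, and implies $0\le\mathcal E_f(t)\le t^2\mathcal D_f/4\mathcal N^2$. Comparing the Fourier symbols of these quadratic forms,

$$
0\le1-S(q,t)\le Ct^2\min(1,|q|^z).
$$

Hence $M_p(t)<\infty$ for $p<z$.

For the lower bounds, take $f_j^{(\ell)}=\max(1-|j|/\ell,0)$ with integer $\ell$. For $|q|\le\pi$,

$$
\hat f^{(\ell)}(q)=\frac{\sin^2(\ell q/2)}{\ell\sin^2(q/2)}\le\frac{C\ell}{(1+\ell|q|)^2}.
$$

It follows that $\sum_{\ell\ge1}\ell^{p-2}|\hat f^{(\ell)}(q)|^2\le C|q|^{-1-p}$ for $0<p<2$. Since $1-S\ge0$, Eqs. (3) and (10) give

$$
M_p(t)\ge c\sum_{\ell\ge1}\ell^{p-2}\,\mathcal E_{f^{(\ell)}}(t).
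$$

By Theorem 1, $\mathcal E_{f^{(\ell)}}(t)\ge c\,\Lambda(t)\,\ell^{1-z}$ for all $\ell$ above some $\ell_0(t)$. The other terms are nonnegative, so

$$
M_p(t)\ge c\,\Lambda(t)\sum_{\ell\ge\ell_0(t)}\ell^{\,p-z-1}.
$$

For $p\ge z$ the sum diverges. For $\alpha>1$ and $t\ge1$ we may take $\ell_0=Ct^{1/\gamma}$, and (S9) gives $\Lambda\ge ct$. This proves Eq. (11). Taking logarithms, then $t\to\infty$, and finally $p\uparrow z$ proves Eq. (12). ∎

## References

[1] A. Schuckert, I. Lovas, and M. Knap, Phys. Rev. B **101**, 020416(R) (2020); arXiv:1909.01351.

[2] B. Kloss and Y. Bar Lev, Phys. Rev. A **99**, 032114 (2019).

[3] M. K. Joshi et al., Science **376**, 720 (2022); arXiv:2107.00033.

[4] A. G. Catalano et al., *Anomalous diffusion in the long-range Haken–Strobl–Reineker model*, arXiv:2212.07744.

[5] O. Ogunnaike, J. Feldmeier, and J. Y. Lee, Phys. Rev. Lett. **131**, 220403 (2023).

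[6] T. Kuwahara and K. Saito, Phys. Rev. Lett. **126**, 030604 (2021).

[7] C.-F. Chen and A. Lucas, *Optimal Frobenius light cone in spin chains with power-law interactions*, arXiv:2105.09960.

[8] L. Shou, A. Le, T. Upadhyaya, T. C. Mooney, and A. V. Gorshkov, *Optimal Frobenius light cones for power-law systems in any dimension*, arXiv:2611.18829.

[9] H. Li and M. Lemm, *Emergent causality of macroscopic transport and equilibration in long-range quantum systems*, arXiv:2611.27650.

[10] H. Nishikawa and K. Saito, *Energy diffusion in the long-range interacting spin systems*, arXiv:2502.10139.

[11] T. Förster, Ann. Phys. (Leipzig) **437**, 55 (1948).

[12] N. Bloembergen, Physica **15**, 386 (1949).

[13] A. Bonami, Ann. Inst. Fourier **20**(2), 335 (1970); R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Theorem 9.21.

[14] J. L. Hodges and E. L. Lehmann, Ann. Math. Statist. **27**, 324 (1956).
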